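# Inelastic Shadowing of Coulomb-Nuclear Interference in Polarized pA Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The single-spin asymmetry in small-angle proton–nucleus scattering has so far been calculated in the Glauber approximation. The latest calculation describes the HJET data only if the spin-flip parameter $\mathrm{Re}\,r_5$ grows with the nuclear charge. We sum the Gribov inelastic corrections to both helicity amplitudes, to all orders in $Z\alpha$ and in the nuclear thickness. Besides changing the absorption factor, they produce a term absent from earlier calculations, in which a photon excites the proton and the strong interaction returns it to the ground state. This term acts as a nearly real shift of $r_5$ proportional to $Z\alpha$. In the constituent quark model it is fixed by a scaling identity, and equals $+0.06$ for gold and $+0.01$ for oxygen. Up to a constant common to all targets, this reproduces the nuclear dependence of the fitted $\mathrm{Re}\,r_5$. We also derive a sum rule for the asymmetry, valid to all orders.

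## 1. Introduction

For a polarized proton scattered on an unpolarized nucleus with $t=-q^2$, the non-flip and spin-flip amplitudes give

$$
\frac{d\sigma}{dt}=\pi\left(|f_{nf}|^2+|f_{sf}|^2\right),\qquad
A_N\frac{d\sigma}{dt}=2\pi\,\mathrm{Im}\left(f_{nf}^*f_{sf}\right). \tag{1}
$$

At small angles $A_N$ comes mostly from Coulomb-nuclear interference (CNI), in which the anomalous magnetic moment $\kappa=1.793$ flips the spin [1,2]. CNI serves for polarimetry at RHIC. It also gives access to the hadronic ratio $r_5=m f_{sf}^h/(q\,\mathrm{Im}f_{nf}^h)$, where $m$ is the proton mass [3].

Kopeliovich, Krelina and Potashnikova [4] explained the oscillating $t$ dependence seen on heavy nuclei by absorption of the electromagnetic amplitude. They used the Glauber approximation and left the Gribov corrections [5] as an open problem.

The most complete calculation is that of Poblaguev [6], which includes all orders in $Z\alpha$ (see also [7]) but remains within the Glauber approximation. With nominal input it gives $\chi^2/\mathrm{ndf}=10006/46$ for gold at 100 GeV. A good fit needs a modified density and $\mathrm{Re}\,r_5=0.0627\pm0.0013$ instead of $0.0176$, while $\mathrm{Im}\,r_5$ needs no change. Light nuclei show no such excess. Ref. [6] concludes that some effect is probably missing.

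Kopeliovich and Trueman [8] considered inelastic shadowing of the hadronic spin-flip amplitude and argued that it leaves $r_5$ nearly unchanged. Khoze, Martin and Ryskin [9] found proton excitations unimportant for the non-flip Coulomb phase in $pp$ scattering. To our knowledge, inelastic corrections to the magnetic amplitude have not been calculated. We calculate them below and find them large for heavy nuclei.

## 2. Glauber Approximation

For a beam along $z$, the elastic $S$-matrix at impact parameter $\vec b$ is

$$
S_0(b)+\vec\sigma\cdot(\hat z\times\hat b)\,S_1(b).
$$

For polarization along $\pm y$ its diagonal element is $S_0\pm(b_x/b)S_1$. After an integration by parts in $f_{nf}$, both amplitudes at $q\ne0$ are Hankel transforms of order one:

$$
q f_{nf}=i\int_0^\infty b\,db\,J_1(qb)\,S_0'(b),\qquad
f_{sf}=i\int_0^\infty b\,db\,J_1(qb)\,S_1(b). \tag{2}
$$

A prime denotes $d/db$. The Coulomb phase $\chi(b)$ obeys Gauss's law,

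$$
\chi'(b)=2\eta\,Q(b)/b,\qquad \eta=Z\alpha, \tag{3}
$$

where $Q(b)$ is the fraction of the nuclear charge inside a cylinder of radius $b$. At large $b$, both $S_0'$ and $S_1$ behave as $b^{2i\eta-1}$. The integrals (2) therefore converge without a photon mass, and the additive constant in $\chi$ cancels in (1).

Let $T(b)$ be the nuclear thickness function, assumed decreasing, and $\rho$ the ratio of the real to the imaginary part of the $pN$ amplitude. A projectile with cross section $\sigma$ survives with amplitude

$$
F_\sigma(b)=\exp\left[-\tfrac12(1-i\rho)\,\sigma T(b)\right]. \tag{4}
$$

The Glauber approximation sets $s=F_{\bar\sigma}$, with $\bar\sigma=\sigma_{tot}^{pN}$, and

$$
S_0=e^{i\chi}s,\qquad
mS_1=e^{i\chi}\left[\tfrac i2\,\kappa\,\chi's+\xi\,s'\right],\qquad
\xi=\frac{r_5}{i+\rho}. \tag{5}
$$

This is the optical limit of the amplitude of [6]. Its first spin-flip term is the absorbed magnetic amplitude of [4]. For a point charge in the Born approximation, (2) and (5) give $f_{nf}=-2\eta/q^2$ and $f_{sf}=-\eta\kappa/(mq)$, so our signs agree with both papers.

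Equation (5) assumes that the part of the proton wave which survives the nucleus has the magnetic moment of a free proton. Inelastic shadowing invalidates this assumption.

## 3. Hadronic vs. Electromagnetic Inelastic Corrections

Gribov corrections are summed by averaging over the eigenstates of the interaction, which are parton configurations with fixed transverse positions [10,11]. These configurations also diagonalize the eikonal Coulomb interaction.

We make three approximations. The nucleus is treated in the optical limit. Configurations are frozen during the collision, as appropriate at high energy. The spin-dependent term is kept to first order in the gradients of $\chi$ and $T$, with the proton size otherwise folded into $Q$ and $T$ as usual. We do not expand in $\eta$ or in $\sigma T$.

A configuration has cross section $\sigma$ and transverse electric dipole moment $\vec d=\sum_i e_i\vec r_i$. The center of its strong interaction is displaced by a vector $\vec a$. Both vectors are measured from the center of momentum. Its $S$-matrix is

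$$
e^{i\sum_i e_i\chi(\vec b+\vec r_i)}F_\sigma(\vec b+\vec a)
\simeq e^{i\chi}\left[F_\sigma+i\,(\vec d\cdot\vec\nabla\chi)F_\sigma+\vec a\cdot\vec\nabla F_\sigma\right]. \tag{6}
$$

A scalar cannot depend linearly on the transverse spin, so the distribution of $\sigma$ is the same for both polarizations. We denote averages over it by $\langle\dots\rangle$.

By rotational invariance and parity, the mean of a transverse vector at fixed $\sigma$ points along $x$ and is odd in the spin. We write these means for $\vec d$ and $\vec a$ as $\pm\hat x\,\kappa_\sigma/2m$ and $\pm\hat x\,\xi_\sigma/m$. On the light front, the anomalous moment is the mean transverse dipole moment [12], so $\langle\kappa_\sigma\rangle=\kappa$. Single scattering gives $\xi=\langle\sigma\xi_\sigma\rangle/\bar\sigma$. We allow $\xi_\sigma$ to be complex, to leave room for Reggeons.

Averaging (6), we obtain

$$
S_0=e^{i\chi}s,\qquad mS_1=e^{i\chi}\left[\tfrac i2\,\chi'K+V'\right], \tag{7}
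$$

$$
s=\langle F_\sigma\rangle,\qquad K=\langle\kappa_\sigma F_\sigma\rangle,\qquad V=\langle\xi_\sigma F_\sigma\rangle. \tag{8}
$$

Together with (1) and (2), these equations give $A_N(t)$ with all inelastic corrections included.

To see what a Glauber analysis would make of them, add and subtract $\kappa s$ in (7) and use (3). The result has exactly the form (5), with the profile $s=\langle F_\sigma\rangle$ and a local spin-flip ratio

$$
r_5(b)=(i+\rho)\frac{V'}{s'}+\delta r_5(b),\qquad
\delta r_5(b)=(1-i\rho)\,\eta\,Q\;\frac{\kappa s-K}{b\,s'}. \tag{9}
$$

The corrections thus fall into three classes.

**Absorption.** The change of $s$ is the familiar increase of nuclear transparency. If $\kappa_\sigma$ and $\xi_\sigma$ do not depend on $\sigma$, it is the only effect. A fit with a free nuclear profile absorbs it and returns the true $r_5$.

**Hadronic spin flip.** A dependence of $\xi_\sigma$ on $\sigma$ changes the first term of (9), independently of the nuclear charge. Ref. [8] argues that this effect is small, and we take $V=\xi s$ in the numerical estimates.

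**Magnetic spin flip.** The term $\delta r_5$ is new. It is proportional to $Z\alpha$ and real for $\rho=0$. The difference $K-\kappa s$ is the covariance of $\kappa_\sigma$ and $F_\sigma$. In the hadronic basis it is the sum over intermediate states $X\neq p$ that couple to the proton through the photon on one side and through diffraction on the other.

The sign of the last term follows from a weak assumption. For $\rho=0$, $F_\sigma$ decreases with $\sigma$. If $\kappa_\sigma$ increases with $\sigma$, then

$$
\kappa s-K=-\tfrac12\langle\!\langle(\kappa_{\sigma_1}-\kappa_{\sigma_2})(F_{\sigma_1}-F_{\sigma_2})\rangle\!\rangle\ge0,
$$

where the double brackets average over two independent configurations. Since $s'>0$, the shift $\delta r_5$ is positive.

## 4. Magnetic Moment of the Surviving Proton

We now calculate $K$ in the light-front constituent quark model. The proton has the SU(6) spin-flavor wave function and an arbitrary permutation-symmetric $S$-wave spatial wave function. The three-quark cross section $\sigma(\vec r_1,\vec r_2,\vec r_3)$ is symmetric, invariant under translations and rotations, and independent of spin and flavor [11].

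Spin and position are correlated by the Melosh rotation [13], as in the treatment of the Pomeron spin flip in [3]. To first order in $k/m_q$, the rotation of quark $j$ is $1-i\vec\delta_j\cdot\vec k_j$. Here $\vec\delta_j$ equals $\vec\sigma_j\times\hat z/2m_q$, up to a sign convention. This operator translates the quark by $\vec\delta_j$. A translation-invariant function $O$ of the positions therefore acquires the spin-dependent mean

$$
\sum_j\langle\vec\delta_j\cdot\vec\partial_jO\rangle,
$$

evaluated with the unrotated wave function.

To this order the center of momentum is $\bar r=\frac13\sum_i\vec r_i$. The dipole moment is $\vec d=\sum_i\epsilon_i(\vec r_i-\bar r)$, with $\epsilon_i=e_i-\frac13$ and $\sum_i\epsilon_i=0$. Take $O=d_xF_\sigma$ and polarization along $+y$, so that only $\delta_{jx}$ contributes. The spin-flavor and spatial averages factorize:

$$
\frac{K}{2m}=\sum_j\langle\epsilon_j\delta_{jx}\rangle\,s+\sum_{i,j}\langle\epsilon_i\delta_{jx}\rangle\,M_{ij},\qquad
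M_{ij}=\left\langle(\vec r_i-\bar r)_x\,\partial_{jx}F_\sigma\right\rangle. \tag{10}
$$

At $T=0$ this gives $\sum_j\langle\epsilon_j\delta_{jx}\rangle=\kappa/2m$. As a check, the SU(6) matrix element $\langle\sum_j\epsilon_j\sigma_{jy}\rangle=2/3$ yields $\kappa=2$ for $m_q=m/3$. We use the measured value.

The matrix $M$ is invariant under permutations, and its rows and columns sum to zero. Hence $M=\mu\,(I-\frac13E)$, where $I$ is the unit matrix and $E$ has all entries equal to one. Its trace is $2\mu$. By rotational symmetry the trace also equals $\frac12\langle\mathcal DF_\sigma\rangle$, where

$$
\mathcal D=\sum_i(\vec r_i-\bar r)\cdot\vec\partial_i
$$

generates dilatations. Thus $\mu=\frac14\langle\mathcal DF_\sigma\rangle$. The matrix $E$ drops out of (10) because $\sum_i\epsilon_i=0$, and we find

$$
K=\kappa\left[s+\tfrac14\langle\mathcal DF_\sigma\rangle\right]. \tag{11}
$$

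Suppose $\sigma$ scales as the $p$-th power of the size, $\mathcal D\sigma=p\,\sigma$. Color transparency [11] corresponds to $p=2$. Since $F_\sigma$ depends only on the product $\sigma T$,

$$
\langle\mathcal DF_\sigma\rangle=p\,T\frac{\partial s}{\partial T}=-\frac{p\,b\,s'}{n(b)},\qquad
n(b)=-\frac{d\ln T}{d\ln b}.
$$

Inserting this into (9), we see that $s'$ cancels:

$$
\boxed{\;\delta r_5(b)=(1-i\rho)\,\frac p4\,Z\alpha\,\kappa\;\frac{Q(b)}{n(b)}\;} \tag{12}
$$

This is our main result. It holds at any nuclear thickness and to all orders in $Z\alpha$. The form of the proton wave function and the value of $\bar\sigma$ have dropped out.

For a cross section without exact scaling, (12) still holds, with $p$ replaced by the average of $\mathcal D\sigma/\sigma$ weighted by $F_\sigma'$. A saturating dipole cross section has $0\le\mathcal D\sigma\le2\sigma$, so that $0\le p\le2$ for $\rho=0$.

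One case is solvable in elementary functions. Take a Gaussian wave function, $\sigma\propto\sum_{i<j}(\vec r_i-\vec r_j)^2$ and $\rho=0$. There are four transverse Jacobi coordinates, so $x=\sigma/\bar\sigma$ has the distribution $4xe^{-2x}$. With $\tau=\bar\sigma T/2$, Eqs. (8) and (11) give

$$
s=(1+\tau/2)^{-2},\qquad K=\kappa\,(1+\tau/2)^{-3}. \tag{13}
$$

At the nuclear edge, $\tau\approx1$, the surviving wave has lost a third of its anomalous moment.

## 5. Sum Rule

The first moment of the asymmetry can be found without the quark model. Define

$$
\Sigma=\int_0^\infty dq^2\;q\,A_N\frac{d\sigma}{dt}
=4\pi\int_0^\infty q\,dq\;\mathrm{Im}\left[(qf_{nf})^*f_{sf}\right].
$$

Parseval's identity for the transforms (2) gives

$$
\Sigma=4\pi\int_0^\infty b\,db\;\mathrm{Im}\left(S_0'^*S_1\right). \tag{14}
$$

A similar first-moment argument is used for the Sivers effect [14].

The Coulomb tails are not square integrable, so (14) needs justification. Write $S_1=(\kappa/2m)S_0'+U$. The first term contributes to neither side, and $U$ falls off like $T$. Now multiply $S_0'$ by $e^{-\lambda b}$, which makes Parseval's identity applicable to this function and $U$. The transform of the damped function is bounded by $\mathrm{const}/q$ uniformly in $\lambda$, and the transform of $U$ is absolutely integrable in $q$. The limit $\lambda\to0$ may therefore be taken under both integrals.

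When (7) is substituted, the factor $e^{i\chi}$ cancels:

$$
\Sigma=\frac{4\pi}{m}\int b\,db\left\{\chi'\,\mathrm{Re}\left(\tfrac12Ks'^*-V's^*\right)+\tfrac12\chi'^2\,\mathrm{Im}(Ks^*)+\mathrm{Im}(V's'^*)\right\}. \tag{15}
$$

For $\rho=0$ and real $\xi_\sigma$, only the first term remains. It is a total derivative multiplied by $Q$, because

$$
F_{\sigma_1}F_{\sigma_2}'=\frac{\sigma_2}{\sigma_1+\sigma_2}\,(F_{\sigma_1}F_{\sigma_2})'.
$$

Integrating by parts, with $Q(0)=0$ and $Q(\infty)=1$, we obtain

$$
\Sigma=\frac{4\pi Z\alpha}{m}\int_0^1dQ\,
\Big\langle\!\!\Big\langle\frac{\kappa_{\sigma_1}\sigma_2-2\xi_{\sigma_1}\sigma_1}{\sigma_1+\sigma_2}
\left[1-e^{-(\sigma_1+\sigma_2)T/2}\right]\Big\rangle\!\!\Big\rangle. \tag{16}
$$

All higher orders in $Z\alpha$ have cancelled. If $\kappa_\sigma$ and $\xi_\sigma$ are constants, (16) reduces to

$$
\Sigma=\frac{2\pi Z\alpha}{m}\,(\kappa-2\,\mathrm{Im}\,r_5)\int_0^1dQ\,(1-s^2). \tag{17}
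$$

The integral tends to one for an opaque nucleus, whatever the distribution of $\sigma$. Ordinary inelastic shadowing thus leaves $\Sigma$ unchanged in this limit, whereas the magnetic correction does not. For (13) with $\xi=0$ we have $K=\kappa s^{3/2}$, and

$$
\Sigma=\frac{2\pi Z\alpha\kappa}{m}\,\frac45\int_0^1dQ\,\left(1-s^{5/2}\right). \tag{18}
$$

## 6. Results vs. Data

By (2), the constant shift of $r_5$ that imitates (12) at a given $q$ is

$$
\delta r_5^{pA}(q)=\frac{\int b\,db\,J_1(qb)\,e^{i\chi}s'\,\delta r_5(b)}{\int b\,db\,J_1(qb)\,e^{i\chi}s'}. \tag{19}
$$

We evaluate it at $q\to0$, where $r_5$ is conventionally defined. We set $\rho=0$ and drop the variation of $\chi$ across the nucleus. Both phases affect the real part only at second order.

To keep the result in closed form, we use a parabolic profile with the measured charge radius $r_{ch}$ [15]:

$$
\tau=\tau_0u,\qquad u=1-\frac{b^2}{2r_{ch}^2}\ \ge0,\qquad \tau_0=\frac{\bar\sigma A}{2\pi r_{ch}^2},
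$$

with $\bar\sigma=38.4$ mb. For gold this profile gives a Glauber total cross section of 2820 mb, against 2836 mb obtained in [6] with a Woods–Saxon density.

For this profile $Q=1-u^2$ and $Q/n=u(1+u)/2$. The weight in (19) becomes $(1-u)\,ds$, and integration by parts gives

$$
\delta r_5^{pA}=\frac p8\,Z\alpha\,\kappa\;\frac{m_0-3m_2}{1-m_0},\qquad m_k=\int_0^1du\,u^k\,s. \tag{20}
$$

For the model (13), $p=2$. With $z=\tau_0/2$, the moments are

$$
m_0=\frac1{1+z},\qquad m_2=\frac1{z^3}\left[z-2\ln(1+z)+\frac z{1+z}\right].
$$

No parameter is adjusted. The model has larger cross-section fluctuations than the real proton, but this matters little: taking $s=e^{-\tau}$ in (20) at fixed $p$ changes the shifts below by about 6% at most.

Table 1 compares (20) with the fits of [6] to the 100 GeV HJET data. For each nucleus we take the fit with the most free parameters, so that the change of $s$ is largely absorbed by the fitted density. We omit the deuteron, for which the optical limit fails, and carbon, whose data come from a separate measurement.

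**Table 1.** Calculated shift, and excess of the fitted over the nominal $\mathrm{Re}\,r_5$ in Table II of [6].

| Nucleus | $r_{ch}$ (fm) | $\tau_0$ | $\delta r_5^{pA}$, Eq. (20) | Fitted excess | Excess minus $\delta r_5^{pA}$ |
|---|---|---|---|---|---|
| $^{16}$O | 2.70 | 1.34 | 0.009 | $-0.0084\pm0.0035$ | $-0.018$ |
| $^{27}$Al | 3.06 | 1.76 | 0.014 | $-0.0032\pm0.0013$ | $-0.017$ |
| $^{96}$Zr | 4.35 | 3.10 | 0.035 | $0.0170\pm0.0046$ | $-0.018$ |
| $^{96}$Ru | 4.39 | 3.04 | 0.039 | $0.0322\pm0.0076$ | $-0.006$ |
| $^{197}$Au | 5.44 | 4.07 | 0.060 | $0.0451\pm0.0013$ | $-0.015$ |

The fitted excess is far from constant: a common value gives $\chi^2\approx760$ for four degrees of freedom. After (20) is subtracted, a common value of $-0.016$ gives $\chi^2\approx3$. In particular, the gold–aluminum difference is $0.046$ from (20) and $0.048\pm0.002$ from the fits. The shift is nearly real, in line with the finding of [6] that $\mathrm{Im}\,r_5$ for gold needs no correction.

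We do not predict the constant $-0.016$. It would correspond to an isoscalar $\mathrm{Re}\,r_5\approx-0.004$ instead of the nominal $0.012$, which [6] infers from a Regge fit to $pp$ data.

The agreement is closer than the calculation warrants, for four reasons.

- Equation (11) is of first order in $k/m_q$, and saturation of the dipole cross section would lower $p$. With $p=1$, half of the gold–aluminum difference would be explained.
- The fits use finite $t$, where (19) is larger than its forward value. For gold the increase is about 10% at $-t=0.003$ GeV$^2$.
- Freezing requires $q_LR\ll1$, where $q_L=(M_X^2-m^2)/2E$ and $R$ is the nuclear radius. For $M_X=1.5$ GeV and gold at $E=100$ GeV, $q_LR\approx0.25$.
- The data are preliminary, and the comparison depends on the fit chosen. With $\mathrm{Im}\,r_5$ fixed in [6], the last column reads $-0.016$, $-0.017$, $-0.027$, $-0.020$, $-0.016$, and zirconium lies four standard deviations below the common value.

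The sum rule shows the relative size of the corrections over all $t$. For gold, $2\pi Z\alpha\kappa/m=2.70$ mb GeV. In this unit, and with $r_5=0$, the parabolic profile gives $\Sigma=0.97$ in the Glauber approximation. Including only the change of $s$ in (13) gives $0.94$, while the full result (18) is $0.77$. In this model the magnetic term is by far the largest inelastic correction to $\Sigma$.

## 7. Conclusions

We have extended the calculation of the CNI asymmetry in $pA$ scattering beyond the Glauber approximation. For frozen configurations, Eqs. (7)–(9) contain the Gribov corrections to all orders, and Eqs. (15) and (16) give the first moment of the asymmetry. In the quark model the correction to the magnetic amplitude takes the closed form (12).

The value of $r_5$ extracted from nuclear data with Glauber amplitudes therefore differs from the proton–nucleon value by a term proportional to $Z\alpha$. This term has the sign, the nuclear dependence and, for $p$ near 2, the size of the anomaly found in [6]. It must die out when $q_LR\gg1$, which the energy dependence of the HJET data can test.

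Our comparison is with published fit parameters and is not a new fit to $A_N(t)$. We do not claim that inelastic shadowing lowers the exaggerated maxima noted in [4], or that it explains the large surface diffuseness fitted in [6]. Those questions require a refit, for which it suffices to replace $s$ by $\langle F_\sigma\rangle$ and $\kappa s$ by $K$ in the existing amplitudes.
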